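\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Amalgamation of quivers with reddening sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

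\begin{abstract}
We prove that two quivers with reddening sequences can be glued along any
common full subquiver: their union has a reddening sequence once enough arrows
are added from one of the two complementary parts to the other. The analogous
statement for maximal green sequences is false, whatever is added. This answers
a question of B.~Grant. We deduce that every quiver can be made to have a
reddening sequence by increasing the multiplicities of its arrows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Maximal green sequences were introduced by B.~Keller in \cite{Keller} as a way
of computing the Donaldson--Thomas invariants of M.~Kontsevich and
Y.~Soibelman \cite{KS}, and were studied systematically by T.~Br\"ustle,
G.~Dupont and M.~P\'erotin in \cite{BDP}. They are special cases of
\emph{reddening sequences}, which are the sequences of quiver mutations that make
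all $c$-vectors negative. The existence of a reddening sequence has strong
consequences for the associated cluster algebra. With principal coefficients,
for example, it ensures that the upper cluster algebra has a basis of theta
functions \cite{GHKK} and a basis of generic cluster characters \cite{Qin}.

G.~Muller proved in \cite{Muller} that having a reddening sequence is invariant
under mutation and passes to full subquivers. It is natural to ask, conversely,
how reddening sequences of subquivers can be assembled. The basic construction
is the \emph{triangular extension}, in which two disjoint quivers are joined by
arrows that all go from the second to the first. After work of A.~Garver and
G.~Musiker \cite{GM}, it was shown by P.~Cao and F.~Li in \cite{CL} that
triangular extensions preserve the existence of maximal green sequences and of
reddening sequences. E.~Bucher and J.~Machacek used this in \cite{BM} to treat
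Banff quivers and the class $\cP$, which is generated from the one-vertex quiver
by mutations and triangular extensions. Another construction, based on a
partition of the set of vertices, is given in \cite{BMRYZ}.

In these constructions the pieces are disjoint. Overlapping pieces appear in
the recent work \cite{Grant} of B.~Grant on infinite quivers and Fra\"iss\'e
limits. Among the problems listed there is the following: can quivers with
reddening sequences, or with maximal green sequences, be \emph{amalgamated}? In
other words, if two such quivers have a common full subquiver, do they embed
compatibly in a third one? Their union does not work in general. For instance,
the Markov quiver has no reddening sequence, although it is the union of three
Kronecker quivers.

We answer this question for both kinds of sequences.

\begin{theorem}\label{theo::intro}
Let $Q'$ and $Q''$ be quivers with reddening sequences. Suppose that they induce
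the same full subquiver on the set $A$ of their common vertices. Then there is an
integer $m$ with the following property. If one adds to $Q'\cup Q''$ at least
$m$ arrows from each vertex of $Q''$ outside $A$ to each vertex of $Q'$ outside
$A$, then the resulting quiver has a reddening sequence.
\end{theorem}

For maximal green sequences the answer is negative, already for two acyclic
quivers with three vertices (Proposition \ref{prop::mgs}).

The reddening sequence in Theorem \ref{theo::intro} is explicit. One follows a
reddening sequence of $Q'$, then a reddening sequence of the common subquiver
backwards, and finally a reddening sequence of $Q''$. We determine exactly when
this procedure works (Theorem \ref{theo::gluing}), and we give an explicit
sufficient number of arrows (Proposition \ref{prop::bound}). When $A$ is empty
this number is zero, and we recover the result of \cite{CL} for reddening
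sequences. The bound rests on a known inequality between the $g$-vectors and the
$F$-polynomials of a seed, which expresses the rigidity of the corresponding
object of the cluster category.

Three consequences are drawn. First, if $Q\setminus v$ and $Q\setminus w$ have
reddening sequences, then so does $Q$ for all but finitely many choices of the
arrows between $v$ and $w$. Second, a quiver whose arrow multiplicities are
sufficiently far apart has a reddening sequence, whatever its orientation.
Third, the quivers with reddening sequences are the finite full subquivers of a
single countable homogeneous quiver, which is isomorphic to all of its mutations.

Section \ref{sect::seeds} collects the facts that we use on $c$-vectors,
$g$-vectors and $F$-polynomials. The gluing procedure is studied in Section
\ref{sect::gluing}, where Theorem \ref{theo::intro} is proved. Section
\ref{sect::applications} contains the consequences, and the counterexample for
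maximal green sequences.

All quivers are without loops and oriented $2$-cycles. They are finite, except
in Subsection \ref{subs::limit}. We write $Q_0$ for the set of vertices of $Q$,
and $Q_S$ for the full subquiver on a subset $S$ of $Q_0$. We identify $\Z^S$
with a sublattice of $\Z^{Q_0}$, whose standard basis is $(e_i)$ and whose
standard scalar product is denoted by a dot. Finally, $[x]_+=\max(x,0)$, applied
entrywise to vectors.

\section{Seeds and reddening sequences}\label{sect::seeds}

We first recall the tropical data attached to a seed and the definition of
reddening sequences. We then describe what happens when only some of the
vertices are mutated.

\subsection{Principal coefficients}

Let $Q$ be a quiver. Let $b_{ij}$ be the number of arrows from $i$ to $j$ minus
the number of arrows from $j$ to $i$, and define a skew-symmetric form on
$\Z^{Q_0}$ by $\langle e_i,e_j\rangle=b_{ij}$.

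By a \emph{seed of $Q$} we mean a labelled seed of the cluster algebra with
principal coefficients attached to $(b_{ij})$ in \cite{FZ}. For each $k\in Q_0$,
a seed $t$ has a cluster variable $x_{k;t}$, a $c$-vector $c_{k;t}$, a $g$-vector
$g_{k;t}$ and an $F$-polynomial $F_{k;t}$. It also has an exchange matrix
$(b_{ij;t})$. In the initial seed, $x_{k;t}=x_k$ and $c_{k;t}=g_{k;t}=e_k$. The
mutation at $k$ replaces $x_{k;t}$ by
\begin{equation}\label{eq::exchange}
 \frac{1}{x_{k;t}}\Big(y^{[c_{k;t}]_+}\prod_i x_{i;t}^{[b_{ik;t}]_+}
   +y^{[-c_{k;t}]_+}\prod_i x_{i;t}^{[-b_{ik;t}]_+}\Big).
\end{equation}
It does not change the other cluster variables, nor their $g$-vectors and
$F$-polynomials. By \cite[Corollary 6.3]{FZ}, we have
\begin{equation}\label{eq::separation}
 x_{k;t}=x^{g_{k;t}}F_{k;t}(\hat y),\qquad\text{where }\
 \hat y_j=y_j\prod_i x_i^{b_{ij}}.
\end{equation}
For a polynomial $F$ in the $y_j$, we denote by $\supp F$ the set of exponents
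$d\in\Z_{\geq0}^{Q_0}$ such that $y^d$ appears in $F$.

\begin{theorem}[\cite{DWZ}, \cite{NZ}]\label{theo::tropical}
Let $t$ be a seed of $Q$.
\begin{enumerate}
 \item Each $F_{k;t}$ has constant term $1$. Each $c_{k;t}$ is \emph{positive}
 (all its entries are $\geq0$) or \emph{negative} (all its entries are $\leq0$).
 \item The families $(c_{k;t})_k$ and $(g_{k;t})_k$ are dual bases of $\Z^{Q_0}$.
 \item We have $b_{ij;t}=\langle c_{i;t},c_{j;t}\rangle$.
\end{enumerate}
\end{theorem}

The second assertion of (1) is called \emph{sign-coherence}. It follows from (1)
and (3) that the mutation at $k$ acts on the $c$-vectors by
\begin{equation}\label{eq::cmutation}
 c_k\longmapsto -c_k,\qquad
 c_j\longmapsto c_j+[\varepsilon\langle c_k,c_j\rangle]_+\,c_k\quad(j\neq k),
\end{equation}
where $\varepsilon\in\{1,-1\}$ is the sign of $c_k$. This rule involves only the
vectors and the form. We may therefore speak of the mutation \emph{at a
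$c$-vector}, without referring to its index.

\subsection{Reddening sequences}

\begin{definition}
A sequence of mutations starting at the initial seed is a \emph{reddening
sequence} if all the $c$-vectors of its last seed are negative. It is a
\emph{maximal green sequence} if, in addition, each of its mutations is performed
at a positive $c$-vector.
\end{definition}

The other convention in use amounts to replacing every quiver by its opposite.
This does not affect any of the results stated in the introduction.

An acyclic quiver with $n$ vertices has a maximal green sequence of length $n$.
Indeed, order the vertices so that the target of each arrow precedes its source,
and mutate in this order. By \eqref{eq::cmutation}, each step changes the sign of
one $e_i$ and nothing else.

\begin{theorem}\label{theo::known}
Let $Q$ be a quiver and let $S$ be a subset of $Q_0$.
\begin{enumerate}
 \item \cite[Proposition 2.10]{BDP} The set of $c$-vectors at the end of a
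 reddening sequence of $Q$ is $\{-e_i\mid i\in Q_0\}$.
 \item \cite{Muller} If $Q$ has a reddening sequence, then so do $Q_S$ and all
 the mutations of $Q$.
 \item \cite{Muller}, \cite[Theorem 3.3]{GMS} Suppose that a maximal green
 sequence of $Q$ mutates successively at the vectors $\gamma_1,\ldots,\gamma_r$.
 Then the $\gamma_s$ that lie in $\Z^S$, in the same order, are the vectors at
 which some maximal green sequence of $Q_S$ mutates.
\end{enumerate}
\end{theorem}

\subsection{Mutation in a subquiver}

\begin{lemma}\label{lemm::subquiver}
Let $S$ be a subset of $Q_0$, let $t$ be a seed of $Q$, and let $t'$ be a seed of
$Q_S$. Suppose that every $c$-vector of $t'$ is a $c$-vector of $t$. Then this
remains true after mutating both seeds at a $c$-vector of $t'$. Moreover, this
mutation changes the other $c$-vectors of $t$ only by elements of $\Z^S$.
\end{lemma}

\begin{proof}
The form of $Q_S$ is the restriction of the form of $Q$. Both assertions
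therefore follow from \eqref{eq::cmutation}.
\end{proof}

In this situation, any sequence of mutations of $t'$ can thus be \emph{copied} in
$t$, by mutating at the same vectors. The copy uses only those indices of $t$
which carry the $c$-vectors of $t'$.

The next lemma describes the vertices that are never mutated. Its first part is a
form of the separation formula of \cite{FZ}.

\begin{lemma}\label{lemm::frozen}
Let $t$ be obtained from the initial seed of $Q$ by mutations at vertices of $S$.
Let $w$ be a vertex outside $S$. For $k\in S$, put
\[
 h_{wk}=\max\{\langle d,e_w\rangle\mid d\in\supp F_{k;t}\}.
\]
\begin{enumerate}
 \item For $k\in S$, the polynomial $F_{k;t}$ is the one given by the same
 mutations in $Q_S$, and $g_{k;t}\cdot e_w=h_{wk}\geq0$.
 \item We have $c_{w;t}=e_w-\sum_{k\in S}h_{wk}\,c_{k;t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $F$-polynomials are computed by setting all $x_i$ equal to $1$ in
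\eqref{eq::exchange}. The vertices outside $S$ then contribute factors equal to
$1$. By Lemma \ref{lemm::subquiver} and Theorem \ref{theo::tropical}(3), the
remaining factors are those of the recursion for $Q_S$. This proves the first
assertion. Since $0\in\supp F_{k;t}$, we have $h_{wk}\geq0$.

Let $\Omega$ be the set of real points at which $x_w=0$ and all the other $x_i$
and all the $y_j$ are positive. The variable $x_w$ belongs to every seed of the
sequence, and it is a factor of at most one of the two terms of
\eqref{eq::exchange}. By induction on the number of mutations, each $x_{k;t}$
with $k\neq w$ is regular and positive on $\Omega$. As $\Omega$ is Zariski dense
in the hyperplane $x_w=0$, the smallest exponent of $x_w$ in the Laurent
polynomial $x_{k;t}$ is zero. By \eqref{eq::separation}, the exponents of $x_w$
in $x_{k;t}$ are the numbers
\[
 g_{k;t}\cdot e_w+\sum_j b_{wj}d_j=g_{k;t}\cdot e_w-\langle d,e_w\rangle,
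 \qquad d\in\supp F_{k;t}.
\]
Hence $g_{k;t}\cdot e_w=h_{wk}$.

(2) By duality, $e_w=\sum_{k\in Q_0}(g_{k;t}\cdot e_w)\,c_{k;t}$. For $k\notin S$
we have $g_{k;t}=e_k$. Thus $e_w=c_{w;t}+\sum_{k\in S}h_{wk}\,c_{k;t}$.
\end{proof}

\subsection{A consequence of rigidity}

The following inequality is the vanishing of P.~Cao's $F$-invariant \cite{Cao23}
on a cluster; see \cite[Lemma 4.6]{Cao26} for this formulation. It is closely
related to the vanishing of the $E$-invariant of \cite{DWZ}. We recall how it
follows from the categorification of \cite{Pla1} and \cite{Pla2}, which applies
to every quiver.

\begin{lemma}\label{lemm::rigid}
Let $t$ be a seed of $Q$, let $k$ be a vertex, and let $d\in\supp F_{k;t}$. Then
$g_{l;t}\cdot d\leq0$ for every vertex $l$. Equivalently, $d$ is a linear
combination of the $c$-vectors of $t$ with coefficients $\leq0$.
\end{lemma}

\begin{proof}
The two statements are equivalent by Theorem \ref{theo::tropical}(2).

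By \cite[Theorem 4.1]{Pla1} and \cite[Section 3]{Pla2}, there is a triangulated
category $\cC$, with suspension $\Sigma$ and a rigid object
$T=\bigoplus_{i\in Q_0}T_i$, in which the seed $t$ is represented by objects $X_l$
with the following properties. Put $H=\Hom_\cC(T,-)$.
\begin{itemize}
 \item We have $\Hom_\cC(X_l,\Sigma X_k)=0$ for all $k$ and $l$.
 \item For each $l$ there is a triangle
 $T''\to T'\to\Sigma^{-1}X_l\to\Sigma T''$ with $T',T''\in\add T$, and
 $g_{l;t}=[T']-[T'']$, where $[T_i]=e_i$.
 \item The $\End_\cC(T)$-module $HX_k$ is finite-dimensional. The coefficient of
 $y^d$ in $F_{k;t}$ is the Euler characteristic of the variety of its submodules
 of dimension vector $d$.
\end{itemize}
In particular, $HX_k$ has a submodule $N$ of dimension vector $d$. Apply
$\Hom_\cC(-,X_k)$ to the triangle. Since $\Hom_\cC(\Sigma^{-1}X_l,X_k)=0$, the map
$\Hom_\cC(T',X_k)\to\Hom_\cC(T'',X_k)$ is injective. By \cite[Lemma 3.2]{Pla1}, it
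identifies with the map $\Hom(HT',HX_k)\to\Hom(HT'',HX_k)$. Its restriction
$\Hom(HT',N)\to\Hom(HT'',N)$ is then injective as well, so that
\[
 g_{l;t}\cdot d=\dim\Hom(HT',N)-\dim\Hom(HT'',N)\leq0. \qedhere
\]
\end{proof}

\section{Gluing}\label{sect::gluing}

In this section, $Q$ is a quiver whose set of vertices is a disjoint union
\[
 Q_0=V\sqcup A\sqcup W.
\]
We put $Q'=Q_{V\cup A}$ and $Q''=Q_{A\cup W}$. Thus $Q$ is determined by $Q'$,
$Q''$ and the integers $b_{wv}$, for $w\in W$ and $v\in V$.

We assume that $Q'$ has a reddening sequence $\bs'$. By Theorem
\ref{theo::known}(2), we may also fix a reddening sequence $\bs_A$ of $Q_A$.

\subsection{Two seeds}\label{subs::twoseeds}

Let $t_1$ be the seed of $Q$ obtained by applying $\bs'$ to the initial seed. By
Lemma \ref{lemm::subquiver} and Theorem \ref{theo::known}(1), there is a
permutation $\pi$ of $V\cup A$ such that
\[
 c_{\pi(i);t_1}=-e_i\qquad(i\in V\cup A).
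\]

\begin{notation}
For $v\in V$, we write $F_v$ for the polynomial $F_{\pi(v);t_1}$.
\end{notation}

The vectors $-e_a$, for $a\in A$, are the $c$-vectors of the last seed of
$\bs_A$, and they are $c$-vectors of $t_1$. Mutations are involutions, so running
$\bs_A$ backwards leads from its last seed to the initial seed of $Q_A$. Copy this
backward sequence in $t_1$, and call the resulting seed $t_2$. Only indices in
$\pi(A)$ are mutated between $t_1$ and $t_2$.

\begin{lemma}\label{lemm::second}
The $c$-vectors of $t_2$ with index in $\pi(A)$ are the $e_a$, for $a\in A$. For
$v\in V$, we have $F_{\pi(v);t_2}=F_v$ and $c_{\pi(v);t_2}=-\beta_v$, where
\[
 \beta_v=e_v+\sum_{a\in A}\beta_{va}e_a\qquad\text{with all }\beta_{va}\geq0.
\]
The polynomials $F_v$ and the integers $\beta_{va}$ are determined by $Q'$, $A$,
$\bs'$ and $\bs_A$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lemm::subquiver}. The same lemma
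gives $c_{\pi(v);t_2}\in-e_v+\Z^A$. This vector has a negative entry, so it is
negative by sign-coherence. The $F$-polynomial with index $\pi(v)$ is unchanged,
because this index is not mutated. Finally, all the mutations leading to $t_2$ are
at vertices of $Q'$. By Lemmas \ref{lemm::subquiver} and \ref{lemm::frozen}(1),
the $\beta_v$ and the $F_v$ can be computed in $Q'$.
\end{proof}

Within $Q'$, the seed $t_2$ is the Bongartz completion, in the sense of
\cite{CGY}, of the set of cluster variables with indices in $\pi(V)$.

\subsection{The gluing criterion}

We denote the length of a sequence $\bs$ by $|\bs|$.

\begin{theorem}\label{theo::gluing}
The following are equivalent.
\begin{enumerate}
 \item The sequence $\bs'$ can be continued to a reddening sequence of $Q$
 without any further mutation at an index in $\pi(V)$.
 \item The quiver $Q''$ has a reddening sequence, and
 \begin{equation}\label{eq::criterion}
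  \langle d,e_w\rangle\leq0\qquad
  \text{for all } v\in V,\ w\in W\text{ and } d\in\supp F_v.
 \end{equation}
\end{enumerate}
If they hold, then any reddening sequence $\bs''$ of $Q''$ can be copied in
$t_2$, and this gives a reddening sequence of $Q$ of length
$|\bs'|+|\bs_A|+|\bs''|$.
\end{theorem}

\begin{proof}
Suppose that (1) holds. Then $Q''$ has a reddening sequence by Theorem
\ref{theo::known}(2). At the end of a reddening sequence, the $c$-vectors are the
$-e_i$, and by duality so are the $g$-vectors. Let $v\in V$. The index $\pi(v)$ is
not mutated after $t_1$, so $g_{\pi(v);t_1}$ has no positive entry. By Lemma
\ref{lemm::frozen}(1), its entry at $w\in W$ is the maximum of
$\langle d,e_w\rangle$ on $\supp F_v$. This proves \eqref{eq::criterion}.

Suppose now that (2) holds, and let $w\in W$. Apply Lemma \ref{lemm::frozen} to
the seed $t_2$, with $S=V\cup A$. By \eqref{eq::criterion} and Lemma
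\ref{lemm::second}, we have $h_{wk}=0$ for all $k\in\pi(V)$. Therefore
\[
 c_{w;t_2}=e_w-\sum_{k\in\pi(A)}h_{wk}\,c_{k;t_2}.
\]
In this sum, the $h_{wk}$ are non-negative and the $c_{k;t_2}$ are the vectors
$e_a$, for $a\in A$. The entry of $c_{w;t_2}$ at $w$ is $1$, so sign-coherence
forces all the $h_{wk}$ to vanish. Hence $c_{w;t_2}=e_w$.

We have shown that the $c$-vectors of $t_2$ are
\[
 e_i\quad(i\in A\cup W)\qquad\text{and}\qquad-\beta_v\quad(v\in V).
\]
The former are the $c$-vectors of the initial seed of $Q''$, so $\bs''$ can be
copied in $t_2$. The copy does not use the indices in $\pi(V)$. By Lemma
\ref{lemm::subquiver}, it makes the $c$-vectors with indices in $\pi(A)\cup W$
negative, and it changes each $-\beta_v$ by an element of $\Z^{A\cup W}$. The
vector thus obtained from $-\beta_v$ still has entry $-1$ at $v$, so it is
negative by sign-coherence. All the $c$-vectors of the last seed are therefore
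negative. This proves (1) and the last assertion.
\end{proof}

\begin{remark}
The refined Donaldson--Thomas invariant $\E_Q$ of \cite{Keller} is an ordered
product of quantum dilogarithms along a reddening sequence. A mutation at a
vector $\gamma$ of sign $\varepsilon$ contributes the factor
$\E(y^{\varepsilon\gamma})^{\varepsilon}$. Our sequence mutates at the vectors of
$\bs'$, then at the opposites of those of $\bs_A$ in reverse order, and then at
those of $\bs''$. Under the conditions of Theorem \ref{theo::gluing}, we thus have
\[
 \E_Q=\E_{Q'}\;\E_{Q_A}^{-1}\;\E_{Q''}.
\]
\end{remark}

\subsection{An explicit bound}

It remains to see that \eqref{eq::criterion} can always be satisfied. The arrows
between $A$ and $W$ are prescribed, and they may make $\langle d,e_w\rangle$
positive. We use rigidity to control their contribution by the entries of $d$ in
$V$.

\begin{proposition}\label{prop::bound}
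Condition \eqref{eq::criterion} holds whenever
\begin{equation}\label{eq::bound}
 b_{wv}\geq\sum_{a\in A}\beta_{va}\,[b_{aw}]_+\qquad
 \text{for all } v\in V\text{ and } w\in W.
\end{equation}
\end{proposition}

\begin{proof}
Let $v\in V$ and $d\in\supp F_v$. By Lemma \ref{lemm::second}, $F_v$ is an
$F$-polynomial of a seed of $Q'$ whose $c$-vectors are the $e_a$, for $a\in A$,
and the $-\beta_u$, for $u\in V$. Lemma \ref{lemm::rigid}, applied to this seed,
gives
\[
 d=\sum_{u\in V}p_u\beta_u-\sum_{a\in A}q_ae_a
 \qquad\text{with all } p_u\geq0\text{ and } q_a\geq0.
\]
Comparing the entries in $V$, we find $p_u=d_u$. Comparing those in $A$, we then
find
\[
 0\leq d_a\leq\sum_{u\in V}d_u\beta_{ua}\qquad(a\in A).
\]
For $w\in W$, it follows that
\begin{align*}
 \langle d,e_w\rangle
  &=\sum_{a\in A}d_ab_{aw}-\sum_{u\in V}d_ub_{wu}\\
  &\leq\sum_{u\in V}d_u\Big(\sum_{a\in A}\beta_{ua}[b_{aw}]_+-b_{wu}\Big).
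\end{align*}
By \eqref{eq::bound}, the last expression is at most zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo::intro}]
Let $V=Q'_0\setminus A$ and $W=Q''_0\setminus A$, and choose $\bs'$ and $\bs_A$.
The integers $\beta_{va}$ are computed in $Q'$, and the integers $b_{aw}$ are read
in $Q''$. The right-hand sides of \eqref{eq::bound} therefore do not depend on the
arrows added between $W$ and $V$. Let $m\geq0$ be at least as large as each of
them, and apply Proposition \ref{prop::bound} and Theorem \ref{theo::gluing}.
\end{proof}

\begin{example}
Let $Q$ be an oriented triangle with $b_{va}=p$, $b_{aw}=q$ and $b_{wv}=r$, where
$p,q,r>0$. Take $V=\{v\}$, $A=\{a\}$ and $W=\{w\}$. Then $F_v=1+y_v(1+y_a)^p$ and
$\beta_v=e_v+pe_a$. Conditions \eqref{eq::criterion} and \eqref{eq::bound} both
read $r\geq pq$.
\end{example}

\begin{example}
Condition \eqref{eq::criterion} can be strictly weaker than \eqref{eq::bound}. Let
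$K_r$ have two arrows from $1$ to $2$ and, for $1\leq s\leq r$, a path
$2\to v_s\to1$. Take $A=\{1,2\}$, $V=\{v\}$ with $v=v_1$, and
$W=\{v_2,\ldots,v_r\}$. The sequence $(v,2,1,v)$ is a reddening sequence of
$Q'=K_1$, and one computes
\[
 F_v=1+y_v+y_vy_1+y_vy_1y_2+y_v^2y_1y_2,\qquad \beta_v=e_v+e_1+e_2.
\]
Condition \eqref{eq::bound} would require $b_{wv}\geq1$. However,
$\langle d,e_w\rangle=d_2-d_1$ is at most zero on $\supp F_v$, so
\eqref{eq::criterion} holds with no additional arrow. By induction, every $K_r$
has a reddening sequence. This conclusion is known, since $K_r$ comes from a
weighted projective line \cite{FG}. Note that $K_4$ is a quiver of the sphere with
four punctures, which is not in the class $\cP$ \cite{Ladkani}. Theorem
\ref{theo::gluing} is thus not a combination of mutations and triangular
extensions.
\end{example}

\section{Applications}\label{sect::applications}

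\subsection{Varying one multiplicity}

Let $v$ and $w$ be distinct vertices of a quiver $Q$. For $z\in\Z$, let $Q(z)$ be
the quiver obtained from $Q$ by setting $b_{wv}=z$ and keeping all the other
arrows.

\begin{corollary}
If $Q\setminus v$ and $Q\setminus w$ both have reddening sequences, then $Q(z)$
has one for all but finitely many $z$. Otherwise, no $Q(z)$ has one.
\end{corollary}

\begin{proof}
For $z\gg0$, apply Theorem \ref{theo::intro} with $Q'=Q\setminus w$ and
$Q''=Q\setminus v$. For $z\ll0$, exchange $v$ and $w$. The second assertion
follows from Theorem \ref{theo::known}(2).
\end{proof}

\subsection{Quivers with widely spaced multiplicities}

The \emph{multiplicities} of $Q$ are the positive integers among the $b_{ij}$,
listed with repetitions. The exponent in the next statement has not been
optimized.

\begin{theorem}\label{theo::spaced}
Let $Q$ be a quiver with $n$ vertices and multiplicities $m_1\leq\ldots\leq m_r$.
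Put $N=2^{3^n}$, and suppose that $m_{s+1}\geq(m_s+1)^N$ for $1\leq s<r$. Then $Q$
has a reddening sequence of length at most $3^n$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $r\leq1$, then $Q$ is acyclic and has a reddening
sequence of length $n$. Suppose that $r\geq2$, so that $n\geq3$. Choose $v$ and
$w$ with $b_{wv}=m_r$, and put $M=m_{r-1}$. Take $V=\{v\}$, $W=\{w\}$ and
$A=Q_0\setminus\{v,w\}$.

The hypothesis passes to full subquivers. By induction, there are reddening
sequences $\bs'$, $\bs''$ and $\bs_A$ of $Q'$, $Q''$ and $Q_A$, of lengths at most
$3^{n-1}$, $3^{n-1}$ and $3^{n-2}$. The vector $-\beta_v$ is then a $c$-vector of
$Q'$ obtained after at most $L=4\cdot3^{n-2}$ mutations.

The entries of the initial exchange matrix and $c$-vectors of $Q'$ have absolute
value at most $M$. If these entries are bounded by $K$ in some seed, then they are
bounded by $K+K^2\leq(K+1)^2-1$ after one mutation. Hence
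$\beta_{va}\leq(M+1)^{2^L}$ for all $a\in A$. Since $n\leq(M+1)^n$ and
$n+1\leq2^L$, we obtain
\[
 \sum_{a\in A}\beta_{va}[b_{aw}]_+\leq nM(M+1)^{2^L}
 \leq(M+1)^{2^{L+1}}\leq(M+1)^N\leq b_{wv}.
\]
By Proposition \ref{prop::bound} and Theorem \ref{theo::gluing}, the quiver $Q$
has a reddening sequence of length at most $7\cdot3^{n-2}\leq3^n$.
\end{proof}

\begin{corollary}
Every quiver can be turned into a quiver with a reddening sequence by adding
arrows parallel to existing ones.
\end{corollary}

\begin{proof}
Increase the multiplicities one after the other, until the hypothesis of Theorem
\ref{theo::spaced} holds.
\end{proof}

In particular, the signs of the $b_{ij}$ alone never rule out a reddening
sequence.

\subsection{A homogeneous quiver}\label{subs::limit}

In this subsection, a quiver may have countably many vertices, with finitely many
arrows between any two of them. An \emph{embedding} is an isomorphism onto a full
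subquiver. The mutation $\mu_k$ is given by the usual formula on the $b_{ij}$. It
commutes with restriction to any set of vertices containing $k$.

\begin{theorem}
Up to isomorphism, there is a unique countable quiver $\cR$ such that
\begin{enumerate}
 \item a finite quiver embeds in $\cR$ if and only if it has a reddening sequence;
 \item every isomorphism between finite full subquivers of $\cR$ extends to an
 automorphism of $\cR$.
\end{enumerate}
Moreover, $\mu_k(\cR)$ is isomorphic to $\cR$ for every vertex $k$.
\end{theorem}

\begin{proof}
Regard quivers as structures with one binary relation ``$b_{ij}=m$'' for each
positive integer $m$. Let $\cK$ be the class of finite quivers with a reddening
sequence. It has countably many isomorphism classes, and it is closed under
substructures by Theorem \ref{theo::known}(2). By Theorem \ref{theo::intro}, it
has the joint embedding and amalgamation properties. Fra\"iss\'e's theorem
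\cite[Section 7.1]{Hodges} gives the existence and uniqueness of $\cR$. It also
characterizes $\cR$, among the countable quivers whose finite full subquivers lie
in $\cK$, by the following \emph{extension property}: if $S$ is a finite, possibly
empty, set of vertices and $Q\in\cK$ contains $\cR_S$ as a full subquiver, then
some embedding of $Q$ in $\cR$ fixes $S$ pointwise.

Let $\cR'=\mu_k(\cR)$. Its finite full subquivers lie in $\cK$ by Theorem
\ref{theo::known}(2). Let $S$ be finite, and let $Q\in\cK$ contain $\cR'_S$ as a
full subquiver. After amalgamating $Q$ and $\cR'_{S\cup\{k\}}$ over $\cR'_S$, we
may suppose that $k\in S$. Then $\mu_k(Q)$ lies in $\cK$ and contains $\cR_S$, so
it has an embedding in $\cR$ that fixes $S$. The same map on vertices embeds $Q$
in $\cR'$. Thus $\cR'$ has the extension property, and is isomorphic to $\cR$.
\end{proof}

\subsection{Maximal green sequences}

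The middle part of the sequence constructed in Section \ref{sect::gluing} uses
mutations at negative $c$-vectors. The last result shows that such mutations
cannot be avoided. The obstruction is the one used by G.~Muller for oriented
triangles in \cite{Muller}.

\begin{proposition}\label{prop::mgs}
The class of quivers with a maximal green sequence does not have the amalgamation
property.
\end{proposition}

\begin{proof}
Consider the quivers
\[
 Q':\ 1\rightrightarrows v\rightrightarrows2\qquad\text{and}\qquad
 Q'':\ 2\rightrightarrows w\rightrightarrows1.
\]
They are acyclic, so they have maximal green sequences, and they induce the same
quiver on $\{1,2\}$. Suppose that they embed, compatibly on $\{1,2\}$, in a quiver
$Q$ with a maximal green sequence $\bs$.

By Theorem \ref{theo::known}(3), applied to a single vertex, $\bs$ mutates exactly
once at each $e_i$. Let $\tau(i)$ be the position of this mutation in $\bs$.

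Suppose that $b_{ij}=2$. In the quiver $Q_{\{i,j\}}$, a sequence of mutations at
positive vectors that starts at $e_i$ is forced by \eqref{eq::cmutation} to
continue at $2e_i+e_j$, $3e_i+2e_j$, and so on, and a positive $c$-vector always
remains. The only maximal green sequence of $Q_{\{i,j\}}$ is therefore the one that
mutates at $e_j$ and then at $e_i$. By Theorem \ref{theo::known}(3), we get
$\tau(j)<\tau(i)$. Applying this to the four double arrows gives
\[
 \tau(1)>\tau(v)>\tau(2)>\tau(w)>\tau(1),
\]
which is impossible.
\end{proof}

\end{document}
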